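\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Cay}{Cay}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1.} \emph{#2}}

\begin{document}

\title[Nilpotent groups and hamiltonian cycles]{Graphs of order $p^aq^b$ with a transitive nilpotent group of automorphisms are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected graph with at least three vertices has a hamiltonian cycle if the direct product of a finite $p$-group and a finite $q$-group acts on it vertex-transitively. In particular, this applies to all connected Cayley graphs on nilpotent groups of order $p^aq^b \ge 3$.
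\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz asked in 1969 whether every finite, connected, vertex-transitive graph has a hamiltonian path. For Cayley graphs, a hamiltonian cycle is expected (see the survey \cite{WG}). The following result is unusual in that it puts no bound on the derived length of the group, and no condition on the valence. Witte \cite{Witte} proved it for Cayley graphs in 1986, and the general case is very recent \cite{MMM}.

\begin{thm}[Witte; Maghsoudi, Maru\v si\v c, and Miraftab] \label{primepower}
Every connected, vertex-transitive graph of prime-power order at least~$3$ has a hamiltonian cycle.
\end{thm}

Such a graph has a transitive $p$-group of automorphisms, so the natural next step is to allow a nilpotent group. To our knowledge, this has been open even for Cayley graphs on a product of two Sylow subgroups. The difficulty is that a choice of edges that suits one prime may fail for the other. Indeed, Witte's theorem holds for digraphs, but the Cayley digraph of $\Z_6$ with generators $2$ and~$3$ has no hamiltonian cycle. We settle the case of two primes.

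\begin{thm} \label{main}
Let $G$ be a nilpotent group of order $p^aq^b \ge 3$, where $p$ and~$q$ are primes. Then every connected Cayley graph on~$G$ has a hamiltonian cycle.
\end{thm}

\begin{thm} \label{vt}
Let $\Gamma$ be a connected graph of order $p^aq^b \ge 3$, where $p$ and~$q$ are primes. If some nilpotent group of automorphisms is transitive on the vertices of\/~$\Gamma$, then $\Gamma$ has a hamiltonian cycle.
\end{thm}

The proof uses the idea by which Ghaderpour and Morris \cite{GM}, refining a method of Maru\v si\v c \cite{Marusic}, deal with several primes at once. Their induction carries a whole family of hamiltonian cycles in a quotient, with enough different voltages that one of them still works after multiplication by an arbitrary element, and they join cycles by connected sums. We carry such a family down a series of subgroups that need not be normal. This kind of descent is due to Witte \cite{Witte}, and we use the formulation by layered digraphs from \cite{MMM}. The deduction of Theorem~\ref{vt} from Theorem~\ref{main} also follows \cite{MMM}.

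\begin{rem}
Apart from Theorem~\ref{primepower}, the closest earlier work is as follows.
\begin{enumerate}
\item Connected Cayley graphs on~$G$ are hamiltonian if $[G,G]$ is cyclic, and either $[G,G]$ has prime-power order \cite{KW} or $G$ is nilpotent \cite{GM}. Theorem~\ref{main} makes no assumption on the structure of $[G,G]$.
\item Morris \cite{Morris} used Witte's descent to find hamiltonian \emph{paths} in Cayley digraphs on nilpotent groups, when there are only two generators or at most one nonabelian Sylow subgroup.
\item Recent results for arbitrary groups provide long cycles (see \cite{LM} and its references), or hamiltonian cycles when the valence is large \cite{BDMP}.
\item Georgakopoulos \cite[Problem~1.4]{Geo} asks whether the class of groups whose connected Cayley graphs are all hamiltonian is closed under direct products. Theorem~\ref{main} gives a positive answer for two factors of prime-power order.
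\end{enumerate}
We do not settle the case of three or more primes.
\end{rem}

\section{Notation, layered digraphs, and plan of the proof}

\begin{notation}
Fix primes $p < q$. All groups are finite and nilpotent, and their orders have no prime divisors other than $p$ and~$q$.
\begin{itemize}
\item $r$ denotes either of the two primes, and $r'$ denotes the other.
\item $L = L_p \times L_q$ is the Sylow decomposition of a group~$L$, and $x_r$ and~$U_r$ are the projections to~$L_r$ of an element~$x$ and a subset~$U$.
\item $\Phi(L)$ is the Frattini subgroup of~$L$.
\item For nonempty $U \subseteq L$, the normal closure of $UU^{-1}$ in~$L$ is $\Delta_L(U)$. It is the smallest normal subgroup that has a coset containing~$U$.
\item $\Cay(G;S)$ is the graph on~$G$ in which $g$ is adjacent to~$gs$ for $s \in S^{\pm1} = S \cup S^{-1}$.
\end{itemize}
\end{notation}

Every maximal subgroup of~$L$ is normal and has prime index. Hence, a proper subgroup has a proper normal closure, and a set generates~$L$ iff no nonzero homomorphism $L \to \Z_r$ vanishes on it.

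\begin{defn}[{cf.\ \cite[\S2]{MMM}}]
Let $S_1,\ldots,S_m$ be nonempty subsets of~$L$. The \emph{layered digraph} $X = X(L;S_1,\ldots,S_m)$ \emph{over~$L$} has vertex set $L \times \Z_m$, with an arc from $(x,i-1)$ to $(xs,i)$ for each $s \in S_i$.
\begin{itemize}
\item The terms of the sequence $S_1,\ldots,S_m$ are the \emph{layers} of~$X$.
\item A \emph{voltage} of~$X$ is a product $s_1 \cdots s_m$ with $s_i \in S_i$.
\item $X$ is \emph{connected} if its voltages generate~$L$.
\item $X$ is \emph{hamiltonian} if it has a directed hamiltonian cycle. (Cycles of length $1$ and~$2$ are allowed here, and in quotient graphs.)
\item $\Delta(X) = \Delta_L(S_1) \cdots \Delta_L(S_m)$.
\item For $N \trianglelefteq L$, the images of the layers define a layered digraph $X/N$ over $L/N$.
\end{itemize}
When $m = 1$, this is a Cayley digraph.
\end{defn}

\begin{lem} \label{FGL}
$X$ is connected iff some voltage generates $L/\Delta(X)$. In this case, $X/\Delta(X)$ is a directed cycle.
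\end{lem}

\begin{proof}
All voltages have the same image in $L/\Delta(X)$. A homomorphism $L \to \Z_r$ that vanishes on all voltages is constant on each layer, so it factors through $L/\Delta(X)$. This proves the equivalence. The last assertion is the Factor Group Lemma \cite[\S2.2]{WG}: each trip through the layers multiplies by a fixed generator of $L/\Delta(X)$.
\end{proof}

Our strengthened induction hypothesis is that every choice can be made in three places.

\begin{defn}
Subsets $U$ and~$W$ of~$L$ are \emph{$r$-twins} if $W_r = x\,U_r^{\epsilon}\,y$ for some $x,y \in L_r$ and $\epsilon \in \{1,-1\}$. If $p$ is odd, \emph{twins} means $p$-twins or $q$-twins. If $p = 2$, it means $2$-twins. A layered digraph is \emph{thick} if each layer that is not a singleton has at least two twins among the other layers.
\end{defn}

\begin{thm} \label{thick}
Every thick, connected layered digraph is hamiltonian.
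\end{thm}

If $X$ is thick and $\Delta(X) = L$, then both properties survive the insertion of arbitrary singleton layers. This is the analogue of the arbitrary element in the induction hypothesis of \cite{GM}.

The proof of Theorem~\ref{main} has two parts:
\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item We prove Theorem~\ref{thick} by induction on~$|L|$ (Section~\ref{StepSect}).
\item We find a suitable layered digraph that spans $\Cay(G;S)$ (Sections \ref{OddSect}--\ref{CyclicSect}).
\end{enumerate}
The later results fit together as follows.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $S$ is a minimal generating set of~$G$. By Theorem~\ref{primepower}, we may also assume that $G_p$ and~$G_q$ are nontrivial. If $p$ is odd, then Proposition~\ref{odd} applies, so let $p = 2$.

If no proper subset of~$S$ projects to a generating set of~$G_q$, then $S$ maps bijectively to a basis of $G_q/\Phi(G_q)$. So some homomorphism $G \to \Z_q$ sends all of~$S$ to~$1$, and Corollary~\ref{index}(3) applies. Otherwise,
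\begin{equation} \label{t}
\text{there exists $t \in S$ such that $(S \smallsetminus \{t\})_q$ generates $G_q$.}
\end{equation}
Now apply Proposition~\ref{noncyclic} if $G_2$ is not cyclic, and Proposition~\ref{cyclic} if it is.
\end{proof}

\section{Preliminaries}

\subsection{Results from \cite{GM} and \cite{MMM}}

\begin{thm}[{\cite{GM}}] \label{GM}
If $G$ is nilpotent, $|G| \ge 3$, and $[G,G]$ is cyclic, then every connected Cayley graph on~$G$ has a hamiltonian cycle.
\end{thm}

The next result extends Witte's theorem. Its proof is repeated in Case~1 of Proposition~\ref{step} (see Remark~\ref{reproof}).

\begin{lem}[{\cite[Lem.~2.4]{MMM}}] \label{oneprime}
Every connected layered digraph over a group of prime-power order is hamiltonian.
\end{lem}

\subsection{Lifting a hamiltonian cycle}

Suppose $N$ acts freely on the vertices of a graph or digraph~$\Gamma$, by automorphisms. Let $v_0,v_1,\ldots,v_m = v_0$ represent the $N$-orbits, in the order given by a hamiltonian cycle of the quotient $N \backslash \Gamma$. Let $W_i$ be any nonempty set of elements $w \in N$ such that there is an arc from $v_{i-1}$ to~$wv_i$. Then $(x,i) \mapsto xv_i$ identifies $X(N;W_1,\ldots,W_m)$ with a spanning subdigraph of~$\Gamma$. We call this a \emph{lift} of the cycle.

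Usually, $\Gamma$ is a Cayley graph on~$L$ or a layered digraph over~$L$, and $N \le L$ acts by left multiplication. If $v_{i-1}$ and~$v_i$ have group coordinates $g$ and~$h$, and we keep the arcs whose labels are in~$U$, then $W_i = gUh^{-1}$.

\begin{defn}
Let $N \trianglelefteq L$ and $U \subseteq L$. If $gUh^{-1} \subseteq N$, then this set and its inverse are \emph{copies} of~$U$ at the \emph{position} $Ng \in L/N$.
\end{defn}

Thus, an edge from $Ng$ to~$NgU$ provides a copy of~$U$ at position~$Ng$, whichever way it is traversed.

\begin{lem} \label{copies}
Let $N \trianglelefteq L$, and let each of $U$ and~$W$ be contained in a coset of~$N$.
\begin{enumerate}
\item Copies of~$U$ whose positions have the same $r$-component are $r$-twins in~$N$.
\item If the positions of some copies $U^{(1)},\ldots,U^{(k)}$ project onto $(L/N)_r$, then $\prod_j \Delta_N(U^{(j)})_r = \Delta_L(U)_r$.
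\item If $U$ and~$W$ are $r$-twins in~$L$, then each copy of~$U$ is an $r$-twin in~$N$ of the copies of~$W$ at some position.
\end{enumerate}
\end{lem}

\begin{proof}
By projecting, we may assume $L = L_r$.

(1) If $gUh^{-1}$ and $ngUk^{-1}$ lie in~$N$, with $n \in N$, then $hk^{-1} \in N$, and the second set is $n(gUh^{-1})(hk^{-1})$.

(2) The subgroup $\Delta_N(gUh^{-1})$ is generated by the conjugates $xUU^{-1}x^{-1}$ with $x \in Ng$, and these cosets cover~$L$.

(3) A copy of~$U$, or its inverse, has the form $gWh^{-1}$. Now apply~(1).
\end{proof}

\begin{lem} \label{descent}
Let $X = X(L;S_1,\ldots,S_m)$, let $J$ be a set of indices, and let $N = \prod_{i \in J} \Delta_L(S_i)$. Each hamiltonian cycle of $X/N$ has a lift~$Y$ whose layers are one copy $gS_ih^{-1}$ of~$S_i$ at each position, for each $i \in J$, together with singletons. We have $\Delta(Y) = N$, so $Y$ is connected. Furthermore, $Y$ is thick if either
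\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $|L/N|$ has an odd prime divisor, or
\item each non-singleton $S_i$ with $i \in J$ has two twins among the other $S_j$ with $j \in J$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i \in J$, the set~$S_i$ maps to a single element of $L/N$, and the cycle uses the resulting arc at every position. Keep all labels on these arcs, and one label on each of the others. Lemma~\ref{copies}(2) gives $\Delta(Y) = N$.

If an odd prime~$r$ divides $|L/N|$, then each copy has at least $r-1$ other copies as $r'$-twins, by Lemma~\ref{copies}(1). (Note that $r' = 2$ if $p = 2$.) In case~(b), use Lemma~\ref{copies}(3).
\end{proof}

If two disjoint cycles contain opposite sides of a $4$-cycle, then replacing these sides with the other two produces a single cycle. As in \cite[\S5]{GM}, it is called a \emph{connected sum}.

\subsection{Elementary facts about abelian groups}

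\begin{lem} \label{three}
Let $d_1,d_2,d_3$ be generators of $\Z_p \times \Z_q$, and let $g$ be any element. Then $g + \sum_{i \in I} d_i$ is a generator for some $I \subseteq \{1,2,3\}$. We can take $|I| \le 2$, unless $p = 2$ and $g_2 = 0$.
\end{lem}

\begin{proof}
Assume that neither $g$ nor any $g + d_i$ is a generator. Then $g_r = 0$ for some~$r$, and $(d_i)_{r'} = -g_{r'} \neq 0$ for all~$i$. So each $g + d_i + d_j$ has nonzero $r'$-component. If $r$ is odd, then the three sums $(d_i+d_j)_r$ with $i < j$ cannot all vanish. If $r = 2$, then $g + d_1 + d_2 + d_3 = (1,-2g_q)$ is a generator.
\end{proof}

\begin{defn} \label{facet}
Let $V = V_p \times V_q$ be a quotient of $L/\Phi(L)$, written additively. A nonempty subset of~$L$ \emph{spans}~$V_r$ if the differences of its elements generate~$V_r$; that is, its image spans~$V_r$ affinely. If $U$ spans $V_r \neq 0$, then an \emph{$r$-facet} of~$U$ is a maximal subset that does not span~$V_r$.
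\end{defn}

The affine span of an $r$-facet is a hyperplane of~$V_r$. Given $c \in V_r$, \emph{some $r$-facet has a hyperplane that misses~$c$}. To see this, choose an affine basis in the image of~$U$. Some barycentric coordinate of~$c$ is nonzero, and we take the hyperplane on which that coordinate vanishes.

\section{The induction step} \label{StepSect}

\begin{prop} \label{step}
Let $X = X(L;S_1,\ldots,S_m)$ be thick and connected, with $L \neq 1$. Then there are nonempty sets $U_i \subseteq S_i$, such that $X^* = X(L;U_1,\ldots,U_m)$ is connected, $\Delta(X^*) \neq L$, and either $|L:\Delta(X^*)|$ has an odd prime divisor or $X^*$ is thick.
\end{prop}

\begin{proof}
We may assume $\Delta(X) = L$, for otherwise we take $X^* = X$. Choose a maximal set~$J$ of indices such that $N_0 = \prod_{i \in J}\Delta_L(S_i) \neq L$, and let $V = L/N_0\Phi(L)$. Call $S_i$ \emph{active} if $i \notin J$. There is at least one active layer. Each active layer spans both $V_p$ and~$V_q$, and each inactive layer maps to a point of~$V$.

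We will take $U_i = S_i$ for all inactive layers. Then $X^*$ is connected iff its voltages generate~$V$. Also, $r$ divides $|L:\Delta(X^*)|$ iff the differences within the sets~$U_i$ do not generate~$V_r$.

\case{1}{Assume $V = V_r$, where $r$ is odd.}
Let $S_i$ be active, and replace all other active layers with singletons. The voltages now have images $s - c$ in~$V$, where $s \in S_i$ and $c$ is constant. Let $U_i$ be an $r$-facet whose hyperplane misses~$c$. Then $X^*$ is connected, and $r$ divides $|L:\Delta(X^*)|$.

\case{2}{Assume Case~1 does not apply.}
Then $V_p \neq 0$, and, if $p$ is odd, also $V_q \neq 0$. So twins of active layers are active. Choose an active layer and two of its twins, and call them $S_1,S_2,S_3$. (Their order is irrelevant, since $V$ is abelian.) Replace all other active layers with singletons. We may assume:
\begin{itemize}
\item[$(*)$] If $r$ is odd, there are no subsets of two of $S_1,S_2,S_3$ whose differences together generate the product of~$V_{r'}$ with a hyperplane of~$V_r$.
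\end{itemize}
Otherwise, we keep those two subsets, and finish by choosing an element of the third layer that puts the voltage outside the hyperplane. It follows from~$(*)$ that, for odd~$r$, a subset of $S_1$, $S_2$, or~$S_3$ that spans~$V_{r'}$ also spans~$V_r$, since otherwise it could be enlarged to an $r$-facet.

We claim that either the proof is complete, or there are a surjection $\chi \colon V \to \Z_p \times \Z_q$ and $p$-facets $F_i$ of~$S_i$, for $i = 1,2,3$, such that
\begin{itemize}
\item the differences within each~$F_i$ generate $\ker\chi$, and
\item if $p = 2$, then the voltages obtained from $F_1,F_2,F_3$ have nonzero $2$-component under~$\chi$.
\end{itemize}

Suppose $p$ is odd. Then the $p$-facets of each~$S_i$ are the same as its $q$-facets. Let $F_1$ be any facet of~$S_1$. For $i = 2,3$, the layer~$S_i$ is an $r$-twin of~$S_1$ for some~$r$, so it has a facet~$F_i$ that is parallel to~$F_1$ in~$V_r$. By~$(*)$, it is also parallel to~$F_1$ in~$V_{r'}$. This proves the claim for odd~$p$.

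Suppose $p = 2$, and write $(S_i)_2 = x_i (S_1)_2^{\epsilon_i} y_i$ for $i = 2,3$. Each $2$-facet $F_1$ of~$S_1$ determines $2$-facets
\[ F_i = \{\, s \in S_i \mid s_2 \in x_i (F_1)_2^{\epsilon_i} y_i \,\}, \]
which are twins of~$F_1$. Their images in~$V_2$ are translates of the image of~$F_1$, by vectors that do not depend on~$F_1$. Hence, there is a constant $c \in V_2$, such that, for each $u \in F_1$, some voltage obtained from $F_1,F_2,F_3$ has image $3u - c = u - c$ in~$V_2$. Choose $F_1$ so that its hyperplane misses~$c$.

If the differences within $F_1,F_2,F_3$ together generate~$V_q$, then we take $U_i = F_i$. The resulting $X^*$ is connected, and $\Delta(X^*) \neq L$. It is also thick, because twins of inactive layers are inactive. Otherwise, these differences lie in a hyperplane of~$V_q$. Adding any other element of~$S_i$ to~$F_i$ yields a set that spans~$V_2$, and therefore spans~$V_q$. So the differences within each~$F_i$ generate this hyperplane. The claim is proved.

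Now choose $a_i \in S_i \smallsetminus F_i$. Since $F_i \cup \{a_i\}$ spans $V_p$ and~$V_q$, the element $d_i = \chi(a_i) - \chi(F_i)$ generates $\Z_p \times \Z_q$. Let $g$ be the value of~$\chi$ on the voltages obtained from $F_1,F_2,F_3$, and choose~$I$ as in Lemma~\ref{three}, with $|I| \le 2$. Let $U_i = \{a_i\}$ for $i \in I$, and $U_i = F_i$ for the other $i \le 3$. At least one facet remains, so the differences generate $\ker\chi$, and the voltage generates $V/\ker\chi$. Thus $X^*$ is connected, and $q$ divides $|L:\Delta(X^*)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thick}]
If $L = 1$, then $X$ is a directed cycle. Otherwise, take $X^*$ from Proposition~\ref{step}. By Lemmas \ref{FGL} and~\ref{descent}, the cycle $X^*/\Delta(X^*)$ has a thick, connected lift over the smaller group $\Delta(X^*)$. The lift is hamiltonian by induction.
\end{proof}

\begin{rem} \label{reproof}
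If $L$ is an $r$-group, then the construction in Case~1 gives a connected~$X^*$ with $\Delta(X^*) \neq L$, without using thickness or the parity of~$r$. The same induction therefore proves Lemma~\ref{oneprime}.
\end{rem}

\begin{cor} \label{index} \
\begin{enumerate}
\item In the setting of Lemma~\ref{descent}, if $X/N$ is hamiltonian and either {\upshape(a)} or~{\upshape(b)} holds, then $X$ is hamiltonian.
\item If $X$ is connected and $|L:\Delta(X)|$ has an odd prime divisor, then $X$ is hamiltonian.
\item If $S$ generates~$G$, and some homomorphism $G \to \Z_r$ with $r$ odd sends all of~$S$ to~$1$, then the Cayley digraph $X(G;S)$ is hamiltonian.
\end{enumerate}
\end{cor}

\begin{proof}
For~(1), apply Theorem~\ref{thick} to the lift. Then (2) follows from Lemma~\ref{FGL}, and (3) is a special case of~(2).
\end{proof}

\section{Groups of odd order} \label{OddSect}

In Sections \ref{OddSect}--\ref{CyclicSect}, $S$ is a minimal generating set of~$G$, and both $G_p$ and~$G_q$ are nontrivial.

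\begin{prop} \label{odd}
If $p$ is odd, then $\Cay(G;S)$ has a hamiltonian cycle.
\end{prop}

\begin{proof}
By Corollary~\ref{index}(3), we may assume that no homomorphism $G \to \Z_r$ sends all of~$S$ to~$1$. By minimality, for each $s \in S$ there is a homomorphism to $\Z_p$ or~$\Z_q$ that is $1$ at~$s$ and $0$ on the rest of~$S$. Adding these gives a partition $S = T_1 \cup T_2$ and a homomorphism $G \to \Z_p \times \Z_q$ with $T_1 \mapsto (1,0)$ and $T_2 \mapsto (0,1)$. Our assumption implies that both parts are nonempty.

Let $L$ be the kernel, and let $D = \Delta_G(T_1)\Delta_G(T_2) \le L$. The group $G/D$ is generated by the images $t_1$ and~$t_2$ of $T_1$ and~$T_2$. It is cyclic, for otherwise some homomorphism to~$\Z_r$ would send both to~$1$. So we may write $G/D = \Z_{p^\alpha} \times \Z_{q^\beta}$, with $t_1 = (1,qv)$ and $t_2 = (pu,1)$ for some integers $u$ and~$v$.

The quotient $L \backslash \Cay(G;S)$ is a toroidal grid on $\Z_p \times \Z_q$. Its \emph{horizontal} edges are labelled by~$T_1$, and its \emph{vertical} edges by~$T_2$. A closed walk that winds $i$ times horizontally and $j$ times vertically has voltage $pi\,t_1 + qj\,t_2$ in $G/D$. This generates $L/D$ if
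\begin{equation} \label{winding}
i + quj \not\equiv 0 \pmod p \qquad\text{and}\qquad j + pvi \not\equiv 0 \pmod q .
\end{equation}

Since $q > p$ and both are odd, there is a map $\gamma \colon \Z_q \to \Z_p$ with $\gamma(y) - \gamma(y-1) = \epsilon_y$, where the integers $\epsilon_y = \pm1$ have sum~$p$. It is surjective. We use it to define two hamiltonian cycles in the grid.
\begin{itemize}
\item $C_1$ passes from row~$y$ to row~$y+1$ in column~$\gamma(y)$. In row~$y$, it goes from $\gamma(y-1)$ to~$\gamma(y)$ the long way around.
\item $C_2$ has two strands, which pass from row~$y$ to row~$y+1$ in columns $\gamma(y)$ and $\gamma(y)+1$. In row~$y$, one strand passes straight through, and the other takes $p-2$ steps in the direction~$-\epsilon_y$. Each row interchanges the left and right strands, and $q$ is odd, so this is a single cycle.
\end{itemize}
The winding numbers of~$C_k$ are $(k-p,k)$, and those of its mirror image are $(p-k,k)$.

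Each of these four cycles has a horizontal edge in every row and, since $i \neq 0$, over every edge of~$\Z_p$. It also has a vertical edge in every column and over every edge of~$\Z_q$. By Lemma~\ref{copies}(2), the lift~$X$ that keeps all labels has $\Delta(X) = D$, and its horizontal layers alone contribute $\Delta_G(T_1)$.

\case{1}{Assume $D \neq L$.}
Choose $\sigma = \pm1$ with $\sigma + qu \not\equiv 0 \pmod p$. Then $(i,j) = \bigl(\sigma(k-p),k\bigr)$ satisfies the first condition of~\eqref{winding} for $k = 1,2$. Let $\lambda = \sigma pv$. If $k + \lambda(k-p) \equiv 0 \pmod q$ for both values of~$k$, then $\lambda \equiv -1$ and $p \equiv 0 \pmod q$, which is absurd. So one of the cycles has a connected lift, and Corollary~\ref{index}(2) applies.

\case{2}{Assume $\Delta_G(T_1) = L$.}
Lift~$C_1$, keeping only one label on each vertical edge. The lift is connected. Each horizontal edge shares its row with another, and at least $p-1 \ge 2$ horizontal edges lie over each edge of~$\Z_p$. So the lift is thick, by Lemma~\ref{copies}(1), and Theorem~\ref{thick} applies.

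\case{3}{Assume $D = L$ and $N = \Delta_G(T_1) \neq L$.}
Let $X$ be the full lift of~$C_2$. The horizontal layers of $X/N$ are singletons. Two vertical edges lie over each edge of~$\Z_q$, and at least two lie in each column. So $X/N$ is thick and connected, hence hamiltonian. Now Corollary~\ref{index}(1) applies.
\end{proof}

\section{Groups whose Sylow $2$-subgroup is not cyclic}

In this section and the next, $p = 2$. A descent of index~$2$ provides only two copies of a layer, so we first show that two are sometimes enough.

\begin{lem} \label{two}
Suppose $L_q$ is not cyclic, and $X$ is a layered digraph over~$L$ with $\Delta(X) = L$. If $X$ has two layers $S_1$ and~$S_2$, such that $L_q \le \Delta_L(S_1)$ and $(S_2)_q = x(S_1)_q\,y$ for some $x,y \in L_q$, then $X$ is hamiltonian.
\end{lem}

\begin{proof}
We use induction on~$|L|$. Suppose $X$ remains connected when $S_1$ or~$S_2$ is replaced with a subset~$U$, and $N = \Delta_L(U)$ is a proper subgroup of prime-power index. The quotient by~$N$ is hamiltonian by Lemma~\ref{oneprime}. If the index is a power of~$q$, then Corollary~\ref{index}(1) applies. If it is a power of~$2$, then the lift in Lemma~\ref{descent} has at least two copies of~$U$, and satisfies our hypotheses over~$N$, so induction applies.

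We may therefore assume that no such~$U$ exists. Taking $U = S_i$ shows that $\Delta_L(S_1) = \Delta_L(S_2) = L$, so either layer can be shrunk arbitrarily without losing connectivity. Hence, for $V = L/\Phi(L)$, a subset of $S_1$ or~$S_2$ spans~$V_2$ iff it spans~$V_q$.

Let $\{e_0,\ldots,e_n\}$ be a minimal spanning subset of~$S_1$. It is an affine basis of both $V_2$ and~$V_q$, so $n \ge 2$. Choose $e'_j \in S_2$ with $(e'_j)_q = x(e_j)_q\,y$. These elements also form an affine basis of both spaces. Replace all layers other than $S_1$ and~$S_2$ with singletons. The voltage that uses $e_i$ and~$e'_j$ then has image $e_i - y_j$ in~$V$, where $y_j + e'_j$ is constant.

It suffices to find nonempty sets $I$ and~$I'$ with $|I| + |I'| = n+1$, such that the points $e_i$ ($i \in I$) and $y_j$ ($j \in I'$) form an affine basis of both $V_2$ and~$V_q$. Indeed, shrinking $S_1$ and~$S_2$ accordingly leaves a connected digraph whose differences generate only $n-1$ dimensions of~$V_q$, so Corollary~\ref{index}(2) applies.

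Use barycentric coordinates with respect to $e_0,\ldots,e_n$. In~$V_2$, let the $i$th coordinate of~$y_j$ be~$\varphi_{ij}$; the matrix~$\varphi$ is invertible. In~$V_q$, the sum $y_j + e_j$ is constant, so the $i$th coordinate of~$y_j$ is $\lambda_i - \delta_{ij}$, where $\delta_{ij}$ is the Kronecker delta and $\sum_i \lambda_i = 2$. If both coordinates are nonzero for some $(i,j)$, let $I' = \{j\}$ and let $I$ consist of all indices but~$i$.

Otherwise, since no row of~$\varphi$ is zero, each $\lambda_i$ is $0$ or~$1$. At least two of them are~$1$, say $\lambda_0 = \lambda_1 = 1$. Then $\varphi_{ij} = 0$ for $i \le 1 < j$, so the block $(\varphi_{ij})_{i,j \ge 2}$ is invertible. The block $(\lambda_i - \delta_{ij})_{i,j \ge 2}$ has determinant $\pm\bigl(1 - \sum_{i \ge 2}\lambda_i\bigr) = \pm1$. So we may take $I = \{0,1\}$ and $I' = \{2,\ldots,n\}$.
\end{proof}

\begin{lem} \label{bipartite}
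If some homomorphism $f \colon G \to \Z_2$ sends all of~$S$ to~$1$, then $\Cay(G;S)$ has a hamiltonian cycle.
\end{lem}

\begin{proof}
We consider two cases.

\case{1}{Assume $G_q$ is not cyclic.}
Let $X = X(G;S)$, so $\Delta(X) \neq G$. If $q$ divides $|G:\Delta(X)|$, use Corollary~\ref{index}(2). If not, then Lemma~\ref{two} applies to the lift of the cycle $X/\Delta(X)$.

\case{2}{Assume $G_q$ is cyclic.}
Choose $a \in S$ such that $a_q$ generates~$G_q$, and let $A = \langle a \rangle$ and $H = \langle a^2 \rangle \supseteq G_q$. If $|G:A| \le 2$, then $[G,G]$ is cyclic, and Theorem~\ref{GM} applies. So assume $|G:A| \ge 4$.

We claim that $|N_G(H):A| \ge 4$. The normalizer $E = N_G(A)$ properly contains~$A$ and normalizes~$H$, so we may assume $|E:A| = 2$. If $E/G_q$ is cyclic, then $H/G_q$ is characteristic in it. If not, then $H/G_q$ is its Frattini subgroup, since it consists of squares and has index~$4$. In either case $N_G(E)$, which properly contains~$E$, normalizes~$H$. This proves the claim.

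Let $L = \ker f$. The cycle through the two cosets $L$ and~$La$ has the lift
\[ X = X\bigl(L;\ \{1,a^{-2}\},\ aS^{\pm1}\bigr) .\]
It is connected, because $aS^{\pm1}$ generates~$L$. Let $M_0 = L$, and let $M_{k+1}$ be the normal closure of~$H$ in~$M_k$. This series ends at~$H$, since $L$ is nilpotent, and its factors are $2$-groups.

We descend this series, much as in \cite{Morris}. Suppose $X$ is spanned by a connected layered digraph over~$M_k$ with a layer~$W$ such that $\langle WW^{-1} \rangle = H$. Lemmas \ref{oneprime} and~\ref{descent}, applied to this one layer, give a digraph of the same kind over~$M_{k+1}$. Eventually we obtain a hamiltonian cycle in $H \backslash X$.

For $x \in N_L(H)$, the two arcs that leave $(x,0)$ end in the same $H$-orbit. They provide a layer of the lift whose two elements differ by a generator of~$H$. There are $|N_L(H):H| = |N_G(H):A| \ge 4$ such layers. Since $H/\Phi(H)$ is a quotient of $\Z_2 \times \Z_q$, Lemma~\ref{three} provides a voltage that generates~$H$. The corresponding arcs form a hamiltonian cycle, by Lemma~\ref{FGL}.
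\end{proof}

\begin{prop} \label{noncyclic}
If \eqref{t} holds and $G_2$ is not cyclic, then $\Cay(G;S)$ has a hamiltonian cycle.
\end{prop}

\begin{proof}
By minimality, some homomorphism $f_1 \colon G \to \Z_2$ is $1$ at~$t$ and $0$ on the rest of~$S$. Choose $B \subseteq S \smallsetminus \{t\}$ so that $B \cup \{t\}$ maps bijectively to a basis of $G_2/\Phi(G_2)$. Then $B \neq \emptyset$. Let $f_2 \colon G \to \Z_2$ be $1$ on~$B$ and $0$ at~$t$, and let
\[ T = \{\, s \in S \mid f_2(s) = 1 \,\}, \qquad R = S \smallsetminus (T \cup \{t\}) .\]
If $R = \emptyset$, apply Lemma~\ref{bipartite} to $f_1 + f_2$. Otherwise, $\langle t,T \rangle$ is a proper subgroup that contains~$G_2$, so the normal closure~$M$ of $\langle t,T \rangle_q$ is proper in~$G_q$. Let $n = |G_q/M|$, which is odd and at least~$3$, and let $L$ be the kernel of $G \to \Z_2 \times \Z_2 \times G_q/M$.

By Theorem~\ref{primepower}, $\Cay(G_q/M;R)$ has a hamiltonian path. So $L \backslash \Cay(G;S)$ is spanned by the Cartesian product of a path on $n$ vertices with a square. Two opposite sides $e,e'$ of the square are labelled by $\{t\}^{\pm1}$, and the other two, $d,d'$, by~$T^{\pm1}$. Join consecutive squares by connected sums, using the sides $e,d,e,d,\ldots,e,d$ in turn. The resulting hamiltonian cycle contains $e'$ and~$d'$ in every square, $d$ in the first square, and $e$ in the last.

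Lift this cycle to~$X$, keeping all labels on the sides of the squares, and one label from~$R$ for each pair of edges that joins two squares. Since $\{t\}^{\pm1}$ and~$T^{\pm1}$ are closed under inverses, each side provides a copy at both of its endpoints. Lemma~\ref{copies}(2) therefore gives
\[ \Delta(X) = D := \Delta_G\bigl(\{t\}^{\pm1}\bigr)\,\Delta_G(T^{\pm1}) .\]
We have $D_q = M$, because $D$ contains the squares of~$t$ and of the elements of~$T$. Also, $G_2/D_2$ is generated by two involutions $\tau$ and~$\rho$, the images of $t$ and~$T$, and $L/D = \langle (\tau\rho)^2 \rangle$.

We claim that $X$ is connected. If $L \neq D$, pass to the dihedral quotient of $G_2/D_2$ of order~$8$. There, the elements of~$R$ are central, and they cancel in pairs in a voltage. The remaining labels trace a closed walk in the square that uses~$e'$ exactly $n$ times, so it winds an odd number of times. Hence the voltage is $(\tau\rho)^2$ in this quotient, so it generates $L/D$. This proves the claim.

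Let $J$ index the $2n$ layers that come from $e'$ and~$d'$. They form two families of $n \ge 3$ mutual $2$-twins, and the subgroup~$N$ of Lemma~\ref{descent} contains $M = L_q$, by Lemma~\ref{copies}. So $X/N$ is hamiltonian by Lemma~\ref{oneprime}, and Corollary~\ref{index}(1) applies.
\end{proof}

\section{Groups whose Sylow $2$-subgroup is cyclic} \label{CyclicSect}

\begin{notation} \label{K}
Assume that \eqref{t} holds and $G_2$ is cyclic. Let $B = S \smallsetminus \{t\}$ and $K = \langle B \rangle$. Then $K$ is a proper normal subgroup that contains~$G_q$, so $t_2$ generates~$G_2$. By minimality, $B$ maps bijectively to a basis of $G_q/\Phi(G_q)$. Hence, some homomorphism $G \to \Z_q$ sends all of~$B$ to~$1$.
\end{notation}

When $K$ has index~$2$, we descend in its two cosets simultaneously, and join them at the first step where $t^2$ acts nontrivially on the quotient.

\begin{lem} \label{prism}
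If $|G:K| = 2$, then $\Cay(G;S)$ has a hamiltonian cycle.
\end{lem}

\begin{proof}
Let $Y_0 = X(K;B)$. Since $q$ divides $|K:\Delta(Y_0)|$, the cycle $Y_0/\Delta(Y_0)$ has a thick lift~$Y_1$. Continuing as in the proof of Theorem~\ref{thick}, we obtain a series $K = M_0 \triangleright M_1 \triangleright \cdots \triangleright M_\ell = 1$ and spanning subdigraphs~$Y_i$ of~$Y_0$, such that, for $i \ge 1$,
\begin{itemize}
\item $Y_i$ is a thick layered digraph over~$M_i$, with $\Delta(Y_i) = M_i$, and
\item $M_{i-1}/M_i$ is cyclic, and it acts on the directed cycle $M_i \backslash Y_i$ by left multiplication.
\end{itemize}

Let $z = t_2$ and $u = t_q$. Then $z$ is central, $G = K \cup Kz$, and $K_2 = \langle z^2 \rangle$. If $t^2 = 1$, then $t = z$, so $\Cay(G;S)$ is spanned by the prism over the cycle~$Y_\ell$, which is hamiltonian. Otherwise, choose~$i$ so that $M = M_{i-1}$ contains the normal closure of~$t^2$, but $N = M_i$ does not. This normal closure is generated by $z^2$ and the conjugates of~$u$. In particular, $n = |K:M|$ is odd.

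Let $C$ be the cycle $N \backslash Y_i$, and let $C'$ be its translate by~$z$. It suffices to find a hamiltonian cycle in $N \backslash \Cay(G;S)$ such that
\begin{equation} \label{cover}
\text{for each edge of~$C$, the cycle contains that edge or its translate in~$C'$.}
\end{equation}
Indeed, an edge and its translate provide the same layer, up to inversion. So the cycle has a lift that contains every layer of~$Y_i$ or its inverse, possibly twice, and whose other layers are singletons. This lift is thick and connected, so Theorem~\ref{thick} applies.

Write $Z = M/N$ additively. For $x \in \Z$ and $k \in Z$, let $(x,k)$ be the vertex of~$C$ obtained from a base vertex by taking $x$ steps along~$C$ and then translating by~$k$. Each vertex occurs once as $x$ ranges over any $n$ consecutive integers and $k$ ranges over~$Z$. Let $(x,k)'$ be the corresponding vertex of~$C'$.

If $(x,k) = Ng$, let $\delta_x$ be the image of $gug^{-1}$ in~$Z$. It depends only on $x$ modulo~$n$. Let $\zeta$ be the image of~$z^2$. Then $\delta_x$ is a $q$-element, $\zeta$ is a $2$-element, and these elements are not all zero. The edges labelled $t$ and~$t^{-1}$ show that
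\begin{equation} \label{rungs}
\text{$(x,k)$ is adjacent to $(x,k+\delta_x)'$ and to $(x,k-\delta_x-\zeta)'$.}
\end{equation}

If every $\delta_x$ is zero, then $\zeta \neq 0$. Form the connected sum of $C$ and~$C'$ that removes the edge from $(0,0)$ to $(1,0)$ and the edge from $(0,-\zeta)'$ to $(1,-\zeta)'$. It satisfies~\eqref{cover}.

Now assume some $\delta_x$ is nonzero. Since the period~$n$ is odd, there are $x < y \le x+n$, such that $y - x$ is odd, $\delta_x$ and~$\delta_y$ are nonzero, and $\delta_j = 0$ for $x < j < y$. Let \emph{track~$k$} consist of the path in~$C$ from $(x,k)$ to $(y,k)$, together with its translate in~$C'$. Distinct tracks can meet only at their ends.

To \emph{cut~$C$} at track~$k$, we replace the two paths of the track with the zigzag
\[ (x,k)',\ (x+1,k)',\ (x+1,k),\ (x+2,k),\ (x+2,k)',\ \ldots,\ (y-1,k)',\ (y,k)' .\]
(It is a single edge if $y = x+1$.) The zigzag visits all interior vertices of the track, and retains one of each pair of corresponding edges. Its effect is to reroute~$C'$, and to break~$C$ between $(x,k)$ and $(y,k)$. Interchanging primed and unprimed vertices defines how to \emph{cut~$C'$}. Cutting at distinct tracks preserves~\eqref{cover}, so we only need to join up the loose ends.

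Let $\alpha = \delta_x$, $\beta = -\delta_y - \zeta$, and $\eta = \delta_x - \delta_y$. Note that $\alpha$ and~$\beta$ are nonzero.

\case{1}{Assume $\eta = 0$ or $\alpha = \beta$.}
Cut $C$ at track~$0$ and $C'$ at track~$\alpha$. By~\eqref{rungs}, we may join $(x,0)$ to $(x,\alpha)'$ and $(y,0)$ to $(y,\alpha)'$. This gives a hamiltonian cycle.

\case{2}{Assume $\eta \neq 0$ and $\alpha \neq \beta$.}
Since $\alpha - \eta = \delta_y \neq 0$ and $\eta - \beta = \delta_x + \zeta \neq 0$, the four elements $0,\eta,\alpha,\beta$ are distinct. Cut $C$ at tracks $0$ and~$\eta$, and cut $C'$ at tracks $\alpha$ and~$\beta$. This leaves four paths, which cover all of the vertices. Writing $\leadsto$ for these paths and $\to$ for edges provided by~\eqref{rungs}, we have the hamiltonian cycle
\begin{align*}
(y,0) &\leadsto (x,\eta) \to (x,\beta)' \leadsto (y,\alpha)' \to (y,\eta) \\
&\leadsto (x,0) \to (x,\alpha)' \leadsto (y,\beta)' \to (y,0). \qedhere
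\end{align*}
\end{proof}

\begin{prop} \label{cyclic}
If \eqref{t} holds and $G_2$ is cyclic, then $\Cay(G;S)$ has a hamiltonian cycle.
\end{prop}

\begin{proof}
By Lemma~\ref{prism}, we may assume $|G:K| \ge 4$. Let $L = \Delta_G(B)$. Then $G/L$ is abelian, and the common image of the elements of~$B$ generates $K/L$, which contains the nontrivial group $(G/L)_q$. The edges labelled by~$B$ form $|G:K|$ disjoint cycles in $G/L$, which we call rows. The positions of the edges in any row project onto $(G/L)_q$.

Join consecutive rows by connected sums, using edges labelled~$t$. The first and last rows each lose only one edge. The last connected sum can be made at all but one of the edges of a row, and $q \ge 3$. So we can arrange that the positions of these two lost edges have different $q$-components. Then the positions of the remaining edges still project onto $(G/L)_q$.

Let $X$ be the lift that keeps all labels in~$B$. Since $G_2$ is central, its copies of~$B$ are mutual $2$-twins, and the differences within any one of them generate a subgroup containing~$L_2$. There are at least three copies, so $X$ is thick. Lemma~\ref{copies}(2) gives $\Delta(X)_q = L_q$, so $X$ is connected. Theorem~\ref{thick} applies.
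\end{proof}

\section{Vertex-transitive graphs}

The following reduction is the one used for $p$-groups in \cite[\S3]{MMM}, where the choice of~$w$ is taken from Zhang \cite[Lem.~2.3]{Zhang}. We give the details in the nilpotent setting.

\begin{proof}[Proof of Theorem~\ref{vt}]
We use induction on the order of~$\Gamma$. Let $G$ be a transitive nilpotent group of automorphisms, and let $H$ be the stabilizer of a vertex~$v$. The orbits of a Sylow subgroup of~$G$ all have the same size, which divides $p^aq^b$. So $|G|$ has no prime divisors other than $p$ and~$q$. If $H = 1$, then $\Gamma$ is a Cayley graph on~$G$, and Theorem~\ref{main} applies.

Otherwise, let $Z_k$ be the first term of the upper central series of~$G$ that meets~$H$ nontrivially. Choose $w \in H \cap Z_k$ of prime order~$r$, and let $N = [w,G] \le Z_{k-1}$. Then $N$ is a normal $r$-subgroup with $N \cap H = 1$, so it acts freely. It is nontrivial, because a central element that fixes~$v$ would fix every vertex. It is intransitive, because $N \le \Phi(G)$.

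The quotient graph $N \backslash \Gamma$ is smaller than~$\Gamma$, and $G$ is transitive on it. By induction, it has a hamiltonian cycle. (If it has only two vertices, traverse its edge in both directions.) Let $Y$ be the lift that keeps all arcs from each orbit to the next. By Lemma~\ref{oneprime}, it suffices to show that $Y$ is connected.

The normal closure of~$w$ is $E = N\langle w \rangle$. It preserves each $N$-orbit, so it acts on~$Y$. Let $C$ be the component of the underlying graph of~$Y$ that contains~$v$. It meets every $N$-orbit. Suppose its stabilizer in~$E$ lies in a maximal subgroup~$E_0$ of~$E$. Given $g \in G$, choose $x \in N$ with $xgv \in C$. Then $(xg)w(xg)^{-1}$ fixes a vertex of~$C$, so it is in~$E_0$. Since $E_0 \trianglelefteq E$, we have $gwg^{-1} \in E_0$. This holds for all~$g$, which contradicts $E_0 \neq E$. So $N$ stabilizes~$C$, and $C$ contains every vertex.

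Finally, suppose a homomorphism $\chi \colon N \to \Z_r$ vanishes on all voltages of~$Y$. It has a constant value~$c_i$ on the $i$th layer, and these values sum to~$0$. So the function $(x,i) \mapsto \chi(x) - (c_1 + \cdots + c_i)$ is well defined, and is constant along arcs. It is therefore constant on~$C$, so $\chi = 0$. Thus $Y$ is connected.
\end{proof}

\end{document}
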